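\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\PF}{PF}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\frQ}{\mathfrak{Q}}

\begin{document}

\title{Parking functions without vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Dotsenko's theorem on monomial bases and parking function modules. One explicit formula maps the module in question to a polynomial ring, and a comparison of sums of squares shows that this map is unitriangular. This yields the basis, together with an explicit isomorphism with the parking function module. The proof works over the integers and covers the Fuss--Catalan case.
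\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}
Parking functions are prominent in representation theory through Haiman's work on diagonal harmonics~\cite{Ha}. Answering a conjecture of Feigin, Dotsenko~\cite{Do} found them in a quite different place, namely inside a module over a quadratic algebra. The purpose of this paper is to obtain his results directly from the defining relations.

The algebra in question, $\frB(k)$, is the associative $\mathbb{C}$-algebra generated by letters $e_p[i]$, of \emph{colour} $p\in\{1,\dots,k\}$ and \emph{index} $i\in\mathbb{Z}$, subject to
\begin{equation}\label{rel}
\{e_p[i],e_q[j]\}=\{e_p[i+1],e_q[j-1]\}\qquad\text{for all }p,q,i,j,
\end{equation}
where $\{a,b\}=ab+ba$. Let $\frN$ be the right $\frB(k)$-module with one generator $v$ and relations $ve_p[i]=0$ for $i>0$. For $n\ge1$, the vectors
\[
ve_{p_1}[i_1]\cdots e_{p_n}[i_n],\qquad i_1,\dots,i_n\ge0,
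\]
span a subspace $\frQ_n(k)\subset\frN$. When $k=n$, those of them in which every colour appears once span a subspace $\frQ_n^{multi}(n)$, on which $S_n$ acts by renaming the colours. Write $\PF(n)$ for the permutation representation of $S_n$ on parking functions of length~$n$.

The main theorem of~\cite{Do}, which is Theorem~\ref{basis} below, gives a monomial basis of $\frQ_n(k)$. We prove it together with its two principal consequences.

\begin{theorem}[Dotsenko]\label{multi}
The $S_n$-modules $\frQ_n^{multi}(n)$ and $\PF(n)$ are isomorphic. In particular, $\dim\frQ_n^{multi}(n)=(n+1)^{n-1}$.
\end{theorem}

\begin{theorem}[Dotsenko]\label{character}
Grade $\frQ_n(k)$ by the numbers $c_1,\dots,c_k$ of letters of each colour. Then
\[
\sum_{c_1,\dots,c_k}\dim\frQ_n(k)_{c_1,\dots,c_k}\,x_1^{c_1}\cdots x_k^{c_k}
=\mathcal{F}_{\PF(n)}(x_1,\dots,x_k),
\]
where $\mathcal{F}$ denotes the Frobenius character.
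\end{theorem}

\subsection{Outline of the paper}
The difficulty in the basis theorem is linear independence. In~\cite{Do} it is handled by letting lattice vertex operators act on a sum of Fock spaces, proving a form of the boson--fermion correspondence, and matching the character of that sum with the character of a space of semi-infinite monomials. The monomials themselves go back to Roitman's bases of free vertex algebras. These were obtained for constant even locality by checking the hypotheses of the Diamond lemma~\cite{Ro1}, and in general together with an embedding into a lattice vertex algebra~\cite{Ro2}. Related bases are constructed by Milas and Penn~\cite{MP} and by Kawasetsu~\cite{Ka}. Dotsenko and Mozgovoy~\cite{DM} generalise the main theorem of~\cite{Do} to symmetric quivers, using free vertex algebras and cohomological Hall algebras. Our proof needs no vertex algebras, no confluence check and no comparison of characters.

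In Section~\ref{sec:map}, we write down a linear map $\Phi$ from $\frN$ to a polynomial ring. The shape of the formula is not new. It is that of a product of lattice vertex operators, with the exponentials replaced by series with indeterminate coefficients. Dually, it is a functional realisation in the sense of Feigin and Stoyanovsky~\cite{FS}. Such a realisation is stated for one colour in the appendix of~\cite{Do} and established in general in~\cite{DM}, and these are the closest precedents for our argument. Our point is that the formula may be taken as a definition, since it visibly respects the relations, and that the theorem can then be read off from its leading terms.

This is done in Section~\ref{sec:main}. The spanning argument there is the usual straightening, as in~\cite{Do,Ro1}. The triangularity is of the kind familiar from Young's raising operators \cite[Ch.~I, \S\S1,~3]{Mac}. The proof of the basis theorem uses no outside results. For Theorems~\ref{multi} and~\ref{character} we quote only the number of parking functions and the Frobenius character of a Young permutation module. The appendix treats the Catalan and Fuss--Catalan statements of~\cite{Do}.

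\section{From words to polynomials}\label{sec:map}

A \emph{word} of length $n$ is a formal expression $w=ve_{p_1}[i_1]\cdots e_{p_n}[i_n]$ with arbitrary integer indices. Put $e_p(z)=\sum_{i\in\mathbb{Z}}e_p[i]z^{-i}$, so that the words are the coefficients of the series
\[
E=ve_{p_1}(z_1)\cdots e_{p_n}(z_n).
\]
The relations~\eqref{rel} are the coefficients of $(z'-z)\{e_p(z),e_q(z')\}=0$, that is, of
\[
(z'-z)\,e_p(z)e_q(z')=(z-z')\,e_q(z')e_p(z).
\]
Hence $\frN=\bigoplus_n\frN_n$, where $\frN_n$ is the vector space generated by the words of length~$n$ subject exactly to the following linear relations, for all $p_1,\dots,p_n$:
\begin{itemize}
\item[(A)] $E$ contains no negative powers of $z_1$;
\item[(B)] for $1\le l<n$, the series $(z_{l+1}-z_l)E$ is unchanged when $(p_l,z_l)$ and $(p_{l+1},z_{l+1})$ are interchanged.
\end{itemize}

These conditions have an evident solution. Let $R$ be the polynomial ring in commuting variables $y_{p,a}$, where $1\le p\le k$ and $a\ge1$. Put $y_p(z)=\sum_{a\ge1}y_{p,a}z^{a-1}$ and
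\begin{equation}\label{Y}
Y=y_{p_1}(z_1)\cdots y_{p_n}(z_n)\prod_{s<t}\frac1{z_t-z_s},
\qquad\text{where}\quad
\frac1{z_t-z_s}=\frac1{z_t}\sum_{r\ge0}\Bigl(\frac{z_s}{z_t}\Bigr)^r.
\end{equation}
Up to a monomial, each factor is a power series in $z_1/z_2,\dots,z_{n-1}/z_n,z_n$. So the product is well defined, and each of its coefficients is a finite sum.

\begin{proposition}\label{map}
There is a linear map $\Phi\colon\frN_n\to R$ which, for all $p_1,\dots,p_n$, sends each coefficient of $E$ to the corresponding coefficient of $Y$.
\end{proposition}

\begin{proof}
We must check (A) and (B) for $Y$. No factor of $Y$ contains a negative power of $z_1$, which gives~(A). Multiplication by $z_{l+1}-z_l$ removes the factor with $(s,t)=(l,l+1)$. The interchange in~(B) merely permutes the remaining series, because the transposition of $l$ and $l+1$ preserves the order of every other pair $s<t$.
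\end{proof}

To write $\Phi$ explicitly, attach to a word $w$ the vector $a=(a_1,\dots,a_n)$ with
\[
a_s=s-i_s.
\]
Taking the coefficient of $z_1^{-i_1}\cdots z_n^{-i_n}$ in~\eqref{Y} gives
\begin{equation}\label{Phi}
\Phi(w)=\sum_{r}y_{p_1,a_1+d_1}\cdots y_{p_n,a_n+d_n},
\qquad d=\sum_{s<t}r_{st}(\varepsilon_t-\varepsilon_s).
\end{equation}
Here $r=(r_{st})_{s<t}$ runs over all families of nonnegative integers, $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\mathbb{Z}^n$, and $y_{p,b}=0$ for $b\le0$.

\section{The main theorem}\label{sec:main}

\subsection{Admissible words}

\begin{definition}\label{adm}
A word is \emph{admissible} if $i_1\le0$ and, for each $s<n$, either $i_{s+1}<i_s+1$, or $i_{s+1}=i_s+1$ and $p_s\le p_{s+1}$.
\end{definition}

In terms of $a$, this says that $1\le a_1\le\dots\le a_n$, with $p_s\le p_{s+1}$ whenever $a_s=a_{s+1}$. A commutative monomial can be written in this sorted form in exactly one way. Therefore
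\[
w\longmapsto y_w:=y_{p_1,a_1}\cdots y_{p_n,a_n}
\]
is a bijection from admissible words of length $n$ to monomials of degree $n$ in~$R$.

\begin{lemma}\label{span}
Let $I\subset\mathbb{Z}$ be a finite interval. In $\frN_n$, every word with indices in $I$ is a linear combination of admissible words with indices in~$I$.
\end{lemma}

\begin{proof}
Order the letters by declaring $e_q[j]\prec e_p[i]$ if $j>i$, or if $j=i$ and $q<p$. We use induction along the resulting lexicographic order on the finite set of words of length $n$ with indices in $I$. A word that is not admissible either has $i_1>0$, and so vanishes, or contains two adjacent letters $e_p[i]e_q[j]$ with $e_q[j-1]\prec e_p[i]$. In the latter case $j>i$, and we substitute
\[
e_p[i]e_q[j]=e_p[i+1]e_q[j-1]+e_q[j-1]e_p[i+1]-e_q[j]e_p[i].
\]
Each product on the right begins with a letter smaller than $e_p[i]$ and has its indices between $i$ and $j$, so the induction hypothesis applies.
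\end{proof}

Define the \emph{weight} of a monomial $y_{p_1,b_1}\cdots y_{p_n,b_n}$ to be $|b|^2=b_1^2+\dots+b_n^2$. It does not depend on the order of the factors.

\begin{lemma}\label{triangular}
If $w$ is admissible, then $\Phi(w)$ is $y_w$ plus a linear combination of monomials of strictly greater weight.
\end{lemma}

\begin{proof}
The term $r=0$ of~\eqref{Phi} is $y_w$. If $r\ne0$, then $d\ne0$, since $\sum_s s\,d_s=\sum_{s<t}r_{st}(t-s)>0$. As $a_1\le\dots\le a_n$, it follows that
\[
|a+d|^2-|a|^2=2\sum_{s<t}r_{st}(a_t-a_s)+|d|^2>0.\qedhere
\]
\end{proof}

\begin{theorem}[Dotsenko]\label{basis}
The admissible words of length $n$ form a basis of $\frN_n$, and those with nonnegative indices form a basis of $\frQ_n(k)$. Explicitly, the latter basis consists of the vectors $ve_{p_1}[i_1]\cdots e_{p_n}[i_n]$ such that $i_1=0$ and, for all $s<n$,
\[
0\le i_{s+1}\le i_s+1,\qquad\text{with $p_s\le p_{s+1}$ whenever $i_{s+1}=i_s+1$}.
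\]
\end{theorem}

\begin{proof}
Both spanning statements follow from Lemma~\ref{span}. Consider a nontrivial linear combination $u$ of admissible words. Among the words that occur in it, choose $w$ with $y_w$ of least weight. By Lemma~\ref{triangular}, the coefficient of $y_w$ in $\Phi(u)$ equals the coefficient of $w$ in $u$. Hence $\Phi(u)\ne0$, and so $u\ne0$ in~$\frN_n$.
\end{proof}

\subsection{Parking functions}
A sequence of $n$ positive integers is a \emph{parking function} if its weakly increasing rearrangement $a_1\le\dots\le a_n$ satisfies $a_s\le s$ for all $s$. Equivalently, for each $s\le n$, at least $s$ of its terms are at most $s$. The group $S_n$ acts on parking functions by permuting the terms.

Let $P_n(k)\subset R$ be the span of the monomials $y_{p_1,b_1}\cdots y_{p_n,b_n}$ for which $(b_1,\dots,b_n)$ is a parking function. Let $\pi\colon R\to P_n(k)$ be the projection that sends all other monomials to zero.

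\begin{corollary}\label{iso}
The map $\pi\Phi\colon\frQ_n(k)\to P_n(k)$ is an isomorphism. It preserves the grading by colours and commutes with permutations of the colours.
\end{corollary}

\begin{proof}
The inequality $i_s\ge0$ is the same as $a_s\le s$. So $w\mapsto y_w$ matches the basis of $\frQ_n(k)$ with the finite monomial basis of $P_n(k)$. If both are ordered by weight, the matrix of $\pi\Phi$ is unitriangular by Lemma~\ref{triangular}. The second assertion holds because formula~\eqref{Phi}, which is valid for every word, carries the colours along unchanged, while the condition defining $\pi$ does not involve them.
\end{proof}

For example, $\pi\Phi(ve_1[0]e_2[0]e_3[1])=y_{1,1}y_{2,2}y_{3,2}+y_{1,1}y_{2,1}y_{3,3}$. The two terms have weights $9$ and $11$, and they record the parking functions $(1,2,2)$ and $(1,1,3)$.

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{multi}]
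Corollary~\ref{iso} identifies the $S_n$-module $\frQ_n^{multi}(n)$ with the span of the monomials $y_{1,b_1}\cdots y_{n,b_n}$, one for each parking function $b$. Renaming the colours permutes the terms of $b$, so this span is $\PF(n)$. There are $(n+1)^{n-1}$ parking functions of length $n$~\cite{KW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{character}]
By Corollary~\ref{iso}, we may replace $\frQ_n(k)$ by $P_n(k)$. Fix a weakly increasing parking function $a$, and let $\mu_j$ be the number of its terms equal to $j$. A monomial $y_{p_1,a_1}\cdots y_{p_n,a_n}$ amounts to a multiset of $\mu_j$ colours for each $j$. These monomials therefore contribute the product $h_{\mu_1}\cdots h_{\mu_n}$ of complete symmetric polynomials in $x_1,\dots,x_k$. The $S_n$-orbit of $a$ spans the permutation module on the cosets of $S_{\mu_1}\times\dots\times S_{\mu_n}$, whose Frobenius character is also $h_{\mu_1}\cdots h_{\mu_n}$ \cite[Ch.~I, \S7]{Mac}. Summing over $a$ proves the theorem.
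\end{proof}

\section*{Appendix: remarks and generalisations}

\subsection*{Catalan numbers}
For $k=1$, Corollary~\ref{iso} shows that $\dim\frQ_n(1)$ is the number of sequences $1\le a_1\le\dots\le a_n$ with $a_s\le s$. This is the Catalan number $\frac1{n+1}\binom{2n}{n}$.

\subsection*{Fuss--Catalan numbers and higher parking functions}
Fix $m\ge1$ and put $[a,b]_m=ab-(-1)^mba$. Define $\frQ^{(m)}_n(k)$ in the same way as $\frQ_n(k)$, with~\eqref{rel} replaced by
\begin{equation}\label{relm}
\sum_{l=0}^m(-1)^l\binom ml\bigl[e_p[i+l],e_q[j-l]\bigr]_m=0.
\end{equation}
Define \emph{$m$-parking functions} by replacing the bound $a_s\le s$ with $a_s\le m(s-1)+1$. There are $(mn+1)^{n-1}$ of them, and they form $\frac1{mn+1}\binom{(m+1)n}{n}$ orbits under $S_n$; see~\cite{ALW}, with the coprime pair $(n,mn+1)$. The basis and the dimensions in the next theorem are announced in~\cite{Do}, where the proofs are omitted.

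\begin{theorem}
The space $\frQ^{(m)}_n(k)$ has a basis consisting of the words with $i_1=0$ and, for all $s<n$,
\[
0\le i_{s+1}\le i_s+m,\qquad\text{with $p_s\le p_{s+1}$ whenever $i_{s+1}=i_s+m$}.
\]
The multilinear part of $\frQ^{(m)}_n(n)$ is isomorphic to the permutation module on $m$-parking functions, of dimension $(mn+1)^{n-1}$. Moreover, $\dim\frQ^{(m)}_n(1)=\frac1{mn+1}\binom{(m+1)n}{n}$.
\end{theorem}

\begin{proof}
The relations~\eqref{relm} are the coefficients of
\[
(z'-z)^me_p(z)e_q(z')=(z-z')^me_q(z')e_p(z).
\]
Proposition~\ref{map} therefore holds, with the same proof, once the differences in (B) and~\eqref{Y} are raised to the $m$-th power. Put $a_s=m(s-1)+1-i_s$, and replace $i_s+1$ by $i_s+m$ in Definition~\ref{adm}. The description of admissibility in terms of $a$ is then unchanged. The term of~\eqref{Phi} indexed by $r$ acquires the coefficient $\prod_{s<t}\binom{r_{st}+m-1}{m-1}$, which is $1$ for $r=0$. So Lemma~\ref{triangular} still holds.

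In Lemma~\ref{span}, the offending pair $e_p[i]e_q[j]$ now satisfies $e_q[j-m]\prec e_p[i]$, and so $j\ge i+m$. Relation~\eqref{relm} expresses it through products that begin with $e_p[i+l]$ for $1\le l\le m$, or with $e_q[j-l]$ for $0\le l\le m$. All these letters are smaller than $e_p[i]$, and all indices stay between $i$ and $j$. So the induction goes through.

Finally, $i_s\ge0$ now means $a_s\le m(s-1)+1$. The proofs of Theorem~\ref{basis} and Corollary~\ref{iso} thus apply word for word, with $m$-parking functions in the definition of $P_n(k)$. The multilinear monomials of $P_n(n)$ correspond to $m$-parking functions, and the monomials of $P_n(1)$ correspond to their orbits.
\end{proof}

\subsection*{Other coefficient rings}
All our formulae have integer coefficients, and the triangular matrices have ones on the diagonal. Hence the bases and the isomorphism $\pi\Phi$ are valid over any commutative ring. In particular, $\frQ_n^{multi}(n)\cong\PF(n)$ holds over $\mathbb{Z}$ and in every characteristic, which an equality of characters alone would not give.

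\end{document}
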